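# A Dichotomy for Primitive Positive Formula Comparison under Bag Semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the expression complexity of comparing two primitive positive formulas when answers are counted with multiplicity. Over every finite structure, even one whose tuples carry algebraic complex weights, equivalence is either in P or $\mathrm{C_=P}$-complete. For nonnegative rational weights, containment is in P in the first case and $\mathrm{coNP^{PP}}$-complete in the second. Our method also shows that it is $\mathrm{C_=P}$-complete to decide whether two graphs have the same chromatic polynomial, or the same Tutte polynomial.

## 1 Introduction

**Overview.** Bova, Chen and Valeriote [3] asked how a fixed finite structure governs the cost of comparing two primitive positive (pp) formulas over it. They proved two generic hardness theorems and deduced a P/coNP-complete/$\Pi_2^p$-complete trichotomy from two conjectures. Both conjectures are now theorems, one due to Bulatov [6] and Zhuk [23] and the other to Barto [2]. This settles the question when the answers to a formula form a set.

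Database systems, however, return an answer once for each way of deriving it [13], and tuples may themselves carry multiplicities or other weights [19]. Under this *bag semantics*, a pp-formula denotes a sum of products. Homomorphism counts and partition functions of spin systems are expressions of this kind. We study two problems.

- Equivalence: do two formulas give every assignment the same value?
- Containment: is the value of the first always at most that of the second?

As in [3], the structure is fixed. This differs from the much studied setting in which the comparison must hold over all databases (see [13,1]).

The complexity of *evaluating* one formula was classified by Bulatov [5], Dyer and Richerby [16], Cai, Chen and Lu [10], and Cai and Chen [9], building on Bulatov and Grohe [8]. These theorems do not classify comparison. Their hardness proofs interpolate from the numbers returned by an oracle, whereas a comparison returns one bit. To make equivalence hard, one must build two formulas whose values coincide exactly when two unrelated counts do. One may have to do so with neither subtraction nor hard constraints available.

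Results of this kind are known for particular counting functions, by arguments specific to each. Curticapean [14] treated perfect matchings, and Chan and Pak [12] treated a range of combinatorial counts. We know of no general classification.

**Our results.** We call a structure *balanced* if every matrix definable in it has an entrywise power whose connected blocks have rank one. For nonnegative weights this is the condition studied in [10].

Our first result (Section 3) is that equivalence is $\mathrm{C_=P}$-hard over every unbalanced structure. For nonnegative weights, containment is moreover $\mathrm{coNP^{PP}}$-hard, and comparing two sentences is PP-hard. Since $\mathrm{P^{PP}}=\mathrm{P^{\#P}}$, the last statement strengthens the hardness half of the counting dichotomies of [5,16,10], which our proof does not use.

The reduction produces two formulas that differ by one twist, as in the construction of Cai, Fürer and Immerman [11]. Curticapean [15] has used such graphs to prove #P-hardness for counting homomorphisms from prescribed patterns. Here symmetry forces the difference of the two formulas to be governed by a network of determinants. The main difficulty is to show that this difference is not identically zero. We do so by proving a factorization theorem for positive matrices (Lemma 7).

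Our second result (Section 4) gives polynomial-time algorithms over balanced structures. Evaluation follows the method of Cai and Chen [9]. Containment needs a further optimization step.

Together, these results give the following. **Over every finite weighted structure, equivalence is in P or $\mathrm{C_=P}$-complete; over every nonnegative one, containment is in P or $\mathrm{coNP^{PP}}$-complete; and in both cases the tractable structures are the balanced ones** (Theorems 5 and 11). The boundary differs from that for sets. For example, the two-element order is tractable for sets but is unbalanced.

Finally (Section 5), we prove that chromatic equivalence and Tutte equivalence of graphs are $\mathrm{C_=P}$-complete. Certificates of chromatic equivalence were studied by Bukovac, Farr and Morgan [4]. Our theorem excludes short, efficiently checkable certificates in general, unless the polynomial hierarchy collapses.

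## 2 Preliminaries

A *weighted structure* $\mathbf B$ has a finite nonempty universe $B$ and a finite signature. It interprets each $k$-ary symbol as a function $B^k\to K$, where $K\subseteq\mathbb C$ is a number field. It is *nonnegative* if all values are nonnegative rationals. Relational structures are those with values in $\{0,1\}$.

A pp-formula $\phi$ defines a function $\phi^{\mathbf B}$ of its free variables: conjunction is read as product, $\exists$ as summation over $B$, and equality as its indicator function. Such functions are *definable*. Splitting the free variables into two lists gives a *definable matrix*. We write $M^{\circ k}$ for the entrywise $k$-th power of a matrix. Products and entrywise powers of definable matrices are definable.

**Definition 1.** *An instance of either problem below is a pair $(\phi,\psi)$ of pp-formulas with the same free variables.*

- $\mathsf{BAGEQ}(\mathbf B)$: *decide whether $\phi^{\mathbf B}=\psi^{\mathbf B}$.*
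- $\mathsf{BAGCON}(\mathbf B)$, *for nonnegative $\mathbf B$: decide whether $\phi^{\mathbf B}\le\psi^{\mathbf B}$ pointwise.*

GapP is the class of differences of #P functions [17]. The classes $\mathrm{C_=P}$ and PP consist of the languages $\{w:h(w)=0\}$ and $\{w:h(w)\ge0\}$, respectively, for $h\in\mathrm{GapP}$. The class $\mathrm{coNP^{PP}}$ consists of the languages $\{w:\forall u\ h(w,u)\ge0\}$, with $u$ of polynomial length [22]. If $\mathrm{C_=P}$ lies in the polynomial hierarchy, then the hierarchy collapses [21,22]. All our reductions are polynomial-time many-one.

**Proposition 2.** *$\mathsf{BAGEQ}(\mathbf B)$ is in $\mathrm{C_=P}$. $\mathsf{BAGCON}(\mathbf B)$ is in $\mathrm{coNP^{PP}}$, and its restriction to sentences is in PP.*

*Proof.* Clear denominators. The coordinates of $\psi^{\mathbf B}(a)-\phi^{\mathbf B}(a)$ in an integral basis of $K$ are then GapP functions of $(\phi,\psi,a)$. This proves the claims on containment. For equivalence, sum the squares of these coordinates over all $a$. □

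**Definition 3.** *A matrix is* block-rank-one *if every $2\times2$ submatrix with at least three nonzero entries is singular. A weighted structure is* balanced *if every definable matrix $M$ has a block-rank-one power $M^{\circ k}$ with $k\ge1$.*

Let $N$ be the number of roots of unity in $K$. In this definition one may always take $k=N$, and for nonnegative structures one may take $k=1$.

We will often use Vandermonde's fact: if $\gamma_1,\dots,\gamma_T$ are distinct and nonzero and $\sum_j n_j\gamma_j^k=0$ for $k=1,\dots,T$, then all $n_j$ vanish. The next lemma is a form of the purification technique of [9].

**Lemma 4.** *Let $f$ be a complex function on a finite set. Let $\theta$ be a homomorphism to $\mathbb C^*$ from the multiplicative group generated by the nonzero values of $f$, and put $\theta(0)=0$. A polynomial in the values of a function that vanishes at $f^k$ for all $k\ge1$ also vanishes at $\theta\circ f$.*

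*Proof.* Group the nonconstant monomials, and the constant one, by their values at $f$. The polynomial takes the value $\sum_{\gamma\neq0} n_\gamma\gamma^k$ at $f^k$, so all $n_\gamma$ vanish. Its value at $\theta\circ f$ is $\sum_{\gamma\ne0} n_\gamma\theta(\gamma)$. □

## 3 Unbalanced Structures

This section proves the hardness half of the classification.

**Theorem 5.** *Let $\mathbf B$ be unbalanced. Then $\mathsf{BAGEQ}(\mathbf B)$ is $\mathrm{C_=P}$-hard. If $\mathbf B$ is nonnegative, then this holds already for sentences, and $\mathsf{BAGCON}(\mathbf B)$ is $\mathrm{coNP^{PP}}$-hard in general and PP-hard for sentences.*

For a symmetric matrix $M$ and a graph $G$, put $Z_M(G)=\sum_\xi\prod_{vw\in E(G)}M(\xi(v),\xi(w))$, where $\xi$ ranges over the maps from $V(G)$ to the indices of $M$. The proof of Theorem 5 also yields the following.

**Corollary 6.** *Let $M$ be symmetric, nonnegative and rational, and not block-rank-one. Then deciding $Z_M(G)=Z_M(G')$ is $\mathrm{C_=P}$-complete, even for simple bipartite graphs.*

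This covers independent sets, proper 3-colorings, and the ferromagnetic Ising model.

We first analyze the formulas built from one positive matrix (Section 3.1). We then pass from circuits to signed sums, from signed sums to networks of determinants, and from those networks to pairs of formulas (Section 3.2).

### 3.1 Algebra

A *graph formula* is a pp-formula without equality over one binary symbol, which we interpret by a symmetric matrix. We view it as a multigraph on its variables. The *degree* of a variable is the number of its occurrences in atoms.

The next lemma splits a positive matrix into tensor factors. Part (iii) says that within a factor, graph formulas with parameters obey no multiplicative law.

**Lemma 7.** *Let $A$ be a symmetric matrix with positive real entries, indexed by a finite set $D$. There are sets $D_1,\dots,D_s$ of size at least two ($s\ge0$), a surjection $\pi=(\pi_1,\dots,\pi_s):D\to\prod_iD_i$, positive symmetric matrices $A_i$ on $D_i$, and a positive function $\lambda$ on $D$, such that the following hold.*

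*(i) $A(x,y)=\lambda(x)\lambda(y)\prod_iA_i(\pi_ix,\pi_iy)$.*

*(ii) For each $k\ge0$ there are $\nu_k>0$ and positive functions $w_{i,k}$ on $D_i$ with*
$$\sum_{\pi(x)=b}\lambda(x)^k=\nu_k\prod_iw_{i,k}(b_i)\quad\text{for all }b.$$

*(iii) Suppose that $c:D^n\to\mathbb Z$ has nonzero sum over some fiber of the coordinatewise map $\pi_i:D^n\to D_i^n$, for some $i$. Then there are a graph formula $g(x,p)$ and a tuple $p_0$ over $D$ with $\prod_{x}g^A(x,p_0)^{c(x)}\neq1$.*

*Proof.* The case $|D|=1$ is trivial, so assume $|D|\ge2$. Let $\mathcal G_n$ be the set of functions on $D^n$ of the form $g^A(x,p_0)$. It is a monoid under pointwise multiplication. Call $c:D^n\to\mathbb Z$ a *dependency* if $\prod_xg(x)^{c(x)}=1$ for all $g\in\mathcal G_n$. Define the real vector space
$$L_n=\Big\{f:D^n\to\mathbb R\ \Big|\ \sum_xc(x)f(x)=0\text{ for every dependency }c\Big\}.$$
It contains $\log g$ for all $g\in\mathcal G_n$. It contains the constants, because the constant $|D|$ is in $\mathcal G_n$. The family $(L_n)$ is closed under substituting variables or elements of $D$ for variables, since $(\mathcal G_n)$ is.

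For $\eta\in L_1$, let $\kappa_\eta$ denote joint cumulants under the distribution on $D$ proportional to $e^\eta$. The first two cumulants are the mean and the covariance. We write $\kappa$ for $\kappa_0$.

*Claim 1.* If $\eta\in L_1$ and $f_1,\dots,f_k\in L_{n+1}$, then $x\mapsto\kappa_\eta(f_1(x,\cdot),\dots,f_k(x,\cdot))$ is in $L_n$.

*Proof (of Claim).* We first show that $\log\sum_ze^{f(x,z)}\in L_n$ whenever $f\in L_{n+1}$. Let $c=c^+-c^-$ be a dependency of $\mathcal G_n$, with $c^\pm\ge0$. The polynomial
$$\prod_x\Big(\sum_zg(x,z)\Big)^{c^+(x)}-\prod_x\Big(\sum_zg(x,z)\Big)^{c^-(x)}$$
vanishes for all $g\in\mathcal G_{n+1}$. Its monomials are characters of this monoid, and distinct characters are linearly independent. So the coefficients sum to zero within each group of monomials inducing the same character. The exponent vectors within a group differ by dependencies, so these monomials also agree at $e^f$. Hence the polynomial vanishes at $e^f$, as required.

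Now take $f(x,z)=\eta(z)+\sum_jt_jf_j(x,z)$ and apply $\partial^k/\partial t_1\cdots\partial t_k$ at $t=0$. Since $L_n$ is a closed subspace, the claim follows. □

Write $d\otimes d'$ for the function $(x,y)\mapsto d(x)d'(y)$. Let $\mathcal N$ be the set of nonconstant $d:D\to\mathbb R$ with $d\otimes d\in L_2$. For $d,d'\in\mathcal N$, put $d\approx d'$ if $d\otimes d'\in L_2$. This relation is reflexive and symmetric. It is transitive by Claim 1, because the covariance over $z$ of $d(x)d'(z)$ and $d''(y)d'(z)$ is a positive multiple of $d(x)d''(y)$. For each class $\mathcal N_i$, let $\mathcal A_i$ consist of $\mathcal N_i$ and the constants.

*Claim 2.* $\mathcal A_i$ is the set of functions factoring through some surjection $\pi_i:D\to D_i$. Every function on $D^n$ factoring through $\pi_i$ coordinatewise lies in $L_n$.

*Proof (of Claim).* Fix $d\in\mathcal N_i$, and let $\mathcal M_n$ be the space of all $f$ with $f(x)d(z)\in L_{n+1}$. Fixing a variable at a point where $d\ne0$ shows that $\mathcal M_n\subseteq L_n$ and that $\mathcal M_n$ contains the constants. Taking a covariance as above shows that $\mathcal M_1=\mathcal A_i$.

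The function $\log\mathbb E\,e^{td}$ grows at most linearly in $t$, and $d$ has positive variance. So some cumulant $\kappa(d,\dots,d)$ of order at least three is nonzero. For $f,f'\in\mathcal M_n$, the cumulant of that order
$$\kappa\big(f(x)d,\ f'(x)d,\ d(z)d,\ d,\dots,d\big)$$
is a nonzero multiple of $f(x)f'(x)d(z)$. By Claim 1, $\mathcal M_n$ is closed under products.

Thus $\mathcal A_i$ is a unital subalgebra of $\mathbb R^D$, which gives $\pi_i$. Moreover, $\mathcal M_n$ contains all products of members of $\mathcal A_i$ in separate variables. These span the functions factoring through $\pi_i$. □

Claim 2 proves (iii): the given $c$ fails to annihilate some member of $L_n$, so it is not a dependency.

*Claim 3.* For every $\eta\in L_1$, the maps $\pi_i$ are mutually independent under the distribution proportional to $e^\eta$.

*Proof (of Claim).* Let $f_j\in\mathcal A_{i_j}$ for $j=1,\dots,k$, with $i_1\ne i_2$. Choose $d\in\mathcal N_{i_1}$ and $d'\in\mathcal N_{i_2}$. Apply Claim 1 to $d(x)f_1(z)$, $d'(y)f_2(z)$ and $f_3(z),\dots,f_k(z)$. It gives
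$$\kappa_\eta(f_1,\dots,f_k)\,d\otimes d'\in L_2.$$
Since $d\not\approx d'$, the cumulant is zero. All mixed cumulants therefore vanish, so the joint moment generating function factors. □

In particular, there are finitely many classes, and $\pi$ is surjective.

Subtracting row and column means, write
$$\log A(x,y)=\eta(x)+\eta(y)+\ell(x,y),$$
where $\ell$ is symmetric with zero row sums. By Claim 1, $\eta\in L_1$ and $\ell\in L_2$. Put $\lambda=e^\eta$. Claim 3, applied to $k\eta$, proves (ii).

For (i), let $V$ be the column space of $\ell$, and let $\Pi$ be the convex hull of the columns. Since $0\in\Pi$, the directions of the edges of $\Pi$ span $V$. Let $d$ be the direction of an edge $F$. It is nonzero with mean zero, hence nonconstant.

Choose a linear functional whose maximum on $\Pi$ is attained exactly on $F$, and let $\zeta(z)$ be its value at the column $\ell(\cdot,z)$. Then $\zeta\in L_1$. As $t\to\infty$, the distribution proportional to $e^{t\zeta}$ tends to the uniform distribution on the $z$ whose columns lie in $F$. These columns differ by multiples of $d$ and are not all equal. Hence
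$$\kappa_{t\zeta}(\ell(x,\cdot),\ell(y,\cdot))\longrightarrow\alpha\,d(x)d(y)\quad\text{with }\alpha>0.$$
By Claim 1, $d\in\mathcal N$.

It follows that $V\subseteq\bigoplus_i\mathcal A_i^0$, where $\mathcal A_i^0$ consists of the members of $\mathcal A_i$ with mean zero. This sum is orthogonal by Claim 3. Write $\ell=\sum_{i,j}\ell_{ij}$ with $\ell_{ij}\in\mathcal A_i^0\otimes\mathcal A_j^0$.

Let $i\ne j$, and take $f\in\mathcal A_i^0$, $f'\in\mathcal A_j^0$, $d\in\mathcal N_i$ and $d'\in\mathcal N_j$. Take the covariance of $\ell(x,y)$ over $x$ with $d(x')f(x)$, and then over $y$ with $d'(y')f'(y)$. This gives
$$\mathbb E\big[f(x)f'(y)\ell(x,y)\big]\,d\otimes d'\in L_2,$$
so the expectation is zero. Hence $\ell_{ij}=0$, and (i) holds with $A_i=\exp\ell_{ii}$ taken entrywise. □

By (i) and (ii), every graph formula $G$ satisfies
$$G^A(a)=\Lambda\prod_iG_i(\pi_ia).\tag{1}$$
Here $G_i$ is $G$ evaluated with the matrix $A_i$, each quantified variable of degree $k$ being summed with weight $w_{i,k}$. The number $\Lambda>0$ is a product of constants $\nu_k$, one for each quantified variable, and of the numbers $\lambda(a_v)^{\deg v}$ for free $v$. Every $G_i$ takes positive values.

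A symmetric nonnegative matrix is *block-positive* if its support is a disjoint union of squares $D\times D$. We call these sets $D$ its *blocks*. Apply Lemma 7 to each block, and call the resulting sets $D_i$ the *factors*. Let $\operatorname{wd}(A)$ be the largest size of a factor, or 1 if there is none. By (i), if some block has rank at least two, then $\operatorname{wd}(A)\ge2$.

### 3.2 Reductions

**From Circuits to Signed Sums.** A *signed system* $S$ has Boolean variables, divided into inputs $u$ and other variables $v$. It has a distinguished set $I$ of variables, and constraints $x\ne y$ or $x\le y$ between distinct variables. Put
$$h_S(u)=\sum_{v\,:\,(u,v)\text{ satisfies }S}(-1)^{\sum_{x\in I}x}.$$

**Lemma 8.** *From a circuit $C(u,v)$ one can compute in polynomial time a signed system $S$ with $h_S(u)=\sum_v(-1)^{C(u,v)}$.*

*Proof.* Introduce a variable for each gate, and describe the gates by clauses. Put the output variable in $I$. Use the constraint $\neq$ to give each variable a negation. Replace each clause by a new variable $z\in I$, with a constraint $z\le\neg l$ for each literal $l$ of the clause. Summing over $z$ gives $1-\prod_l\neg l$, which is the truth value of the clause. □

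Thus deciding whether $h_S(u)\ge0$ for all $u$ is $\mathrm{coNP^{PP}}$-hard. For systems without inputs, deciding $h_S=0$ is $\mathrm{C_=P}$-hard and deciding $h_S\ge0$ is PP-hard.

**From Signed Sums to Determinants.** Fix $Q\ge4$. A *network* is a set of *sites* with a list of *legs*, each leg being a sequence of $Q$ distinct sites. We color sites from an ordered set of $Q$ colors. A leg $t$ is *rainbow* if its colors are distinct. In that case $\det t$ is the sign of the resulting permutation, and otherwise $\det t=0$.

**Lemma 9.** *From $S$ one can compute in polynomial time a network with legs $t^1,\dots,t^m$, where $m\ge2$ is even, with the following properties.*

*(a) The sites are a* frame *$r_0,\dots,r_{Q-1}$ and further disjoint triples, including one for each variable of $S$. Every site occurs in a leg, and the three sites of a triple occur in equally many legs. Every leg has the form $[\alpha,\beta,\gamma]=(\alpha,\beta,\gamma,r_3,\dots,r_{Q-1})$.*

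*(b) The product $\prod_k\det t^k$ vanishes unless the frame is rainbow. For a fixed rainbow coloring of the frame, the colorings with nonzero product correspond bijectively to the satisfying assignments of $S$, and the product equals $(-1)^{\sum_{x\in I}x}$.*

*(c) In these colorings each triple carries the colors of $r_0,r_1,r_2$. The order in which the triple of a variable $x$ carries them determines the value of $x$ and is determined by it.*

*Proof.* Index triples by $\mathbb Z_3$, and write $r$ for $(r_0,r_1,r_2)$. A *link* $(x,y,\delta)$, where $x,y$ are triples or $r$ and $\delta\in\mathbb Z_3$, consists of a new triple $z$ and two copies of each leg $[x_j,y_{j+\delta},z_j]$, $j\in\mathbb Z_3$. The network has:

- two copies of $[r_0,r_1,r_2]$;
- for each variable $x$, two copies of $[x_0,x_1,x_2]$ and the link $(r,x,0)$;
- the link $(x,y,0)$ for each constraint $x\ne y$, and the link $(x,y,1)$ for each constraint $x\le y$;
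- for each $x\in I$, one more copy of $[r_0,r_1,r_2]$ and of each of the three legs of the link $(r,x,0)$.

Part (a) is clear. Suppose that all legs are rainbow, and name the color of $r_j$ by $j\in\mathbb Z_3$ for $j=0,1,2$. The triple of a variable is a derangement of $\mathbb Z_3$. So $x_j=j+1+x$ for a unique $x\in\{0,1\}$.

A link $(x,y,\delta)$ between variables can be colored exactly when $x\ne y+\delta$ in $\mathbb Z_3$. This says $x\neq y$ for $\delta=0$, and $x\le y$ for $\delta=1$. The new triple of any link is then uniquely determined and is a cyclic shift of $(0,1,2)$.

Doubled legs contribute 1 to the product. The leg $[r_j,x_j,z_j]$ has determinant $(-1)^x\det[r_0,r_1,r_2]$. So the four extra legs for $x\in I$ contribute $(-1)^x$. □

**From Determinants to Graph Formulas.**

**Proposition 10.** *Fix a block-positive matrix $A$ with $\operatorname{wd}(A)\ge2$. From $S$ one can compute in polynomial time connected graph formulas $G,G'$ with the same degrees and the same nonempty set of free variables, such that the following hold.*

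*(a) Interpret $G,G'$ by any block-positive $A'$ with $\operatorname{wd}(A')\le\operatorname{wd}(A)$. Every nonzero value of $G-G'$ has the sign of some $h_S(u)$. Moreover, $G=G'$ at every constant assignment.*

*(b) Interpret $G,G'$ by $A$. If $h_S(u)\ne0$, then some value of $G-G'$ has the sign of $h_S(u)$.*

*Proof.* Put $Q=\operatorname{wd}(A)^2$. Each site will be a pair of variables. Its color in a factor $D_i$ is thus an element of $D_i^2$, and there are at most $Q$ colors.

The group $S_Q^3$ acts on three legs by permuting the sites within each. Let $\operatorname{sgn}$ be the product of the three signs, and let $H$ be its kernel. Let $\tau$ be a transposition in the third leg.

*The gadget.* Choose a block $D$ of $A$ with a factor of size $\operatorname{wd}(A)$. Let $a$ be an assignment over $D$ to three legs that makes each of them rainbow in this factor. The images of the tuples $\sigma a$, for $\sigma\in S_Q^3$, in this factor are distinct. Apply Lemma 7(iii) to the function $c$ with $c(\sigma a)=\operatorname{sgn}\sigma$ and zero elsewhere. We obtain $g$ and $p_0$ with
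$$\prod_{\sigma\in H}g^A(\sigma a,p_0)\neq\prod_{\sigma\in H}g^A(\sigma\tau a,p_0).$$
Components of $g$ without free variables cancel from this inequality, so we delete them.

Let $X(y,y',t,p)$ be the conjunction of the copies of $g$ with the three legs $y,y',t$ permuted by the elements of $H$, together with an edge between every two free variables. Then $X$ is connected and $H$-invariant, and
$$X^A(a,p_0)\ne X^A(\tau a,p_0).\tag{2}$$
Since $H$ is transitive on the positions of each leg, all sites of one leg have the same pair of degrees in $X$.

Consider a factor $D_i$ of any $A'$ as in (a), and put $X_i^\pm=(X_i\pm X_i\circ\tau)/2$. By $H$-invariance, $X_i^+$ is symmetric in each leg and $X_i^-$ is alternating in each leg. If $|D_i|^2<Q$, then $X_i^-=0$. Otherwise
$$X_i^-(y,y',t,p)=c_i(p)\det y\,\det y'\,\det t$$
for some real function $c_i$. By (1) and (2), $c_j$ is not identically zero for some factor $D_j$ of the block $D$ of $A$.

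*The formulas.* Take the network of Lemma 9 and new legs $y^1,\dots,y^m$, with $y^{m+1}=y^1$. Form
$$\bigwedge_{k=1}^mX(y^k,y^{k+1},t^k,p).$$
Let $G$ be the result of quantifying everything except the frame and the triples of the inputs. Let $G'$ be the same formula with two sites of $t^1$ transposed in the first conjunct. The two formulas have the same degrees. They are connected, so both vanish unless the free variables take values in one block. In that case (1) applies within that block.

Fix such an assignment and a factor $D_i$. In $G_i$, replace each copy of $X_i$ by $X_i^++X_i^-$ and expand. The weight attached to $y^k$ is symmetric in its sites. So summing over $y^k$ kills every term in which the two adjacent conjuncts have different superscripts. Only the all-plus term $e_i$ and the all-minus term $o_i$ remain. Hence
$$G_i=e_i+o_i>0,\qquad G_i'=e_i-o_i>0.$$
We have $o_i=0$ if $|D_i|^2<Q$. Otherwise, writing $\omega$ for the appropriate positive products of weights,
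$$o_i=\Big(\sum_p\omega(p)\,c_i(p)^m\Big)\Big(\sum_y\omega(y)(\det y)^2\Big)^m\Big(\sum_\xi\omega(\xi)\prod_k\det t^k\Big).$$
Here $\xi$ ranges over the colorings of the quantified triples.

The first factor is nonnegative because $m$ is even, and it is positive if $c_i$ is not identically zero. The second factor is positive.

Consider the third factor. The three sites of a triple have the same degrees, and in each nonzero term they carry the same three colors. So $\omega(\xi)$ is the same in all nonzero terms. By Lemma 9, the third factor is a positive multiple of $h_S(u)$ if, in $D_i$, the frame is rainbow and the input triples encode $u$. Otherwise it is zero.

Finally, (1) gives
$$G-G'=\Lambda\Big(\prod_i(e_i+o_i)-\prod_i(e_i-o_i)\Big).$$
All terms in the two products are positive. So a nonzero value of $G-G'$ has the sign of some $o_i$. At a constant assignment, every $o_i$ is zero. This proves (a).

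For (b), use the surjectivity of $\pi$ to choose an assignment in $D$ that has a rainbow frame and encodes $u$ in every factor of size $\operatorname{wd}(A)$. Every $o_i$ is then a nonnegative multiple of $h_S(u)$, and $o_j\ne0$. □

**From Graph Formulas to the Given Structure.**

*Proof (Theorem 5 and Corollary 6).* Suppose first that $\mathbf B$ is nonnegative. Let $M$ be a definable matrix that is not block-rank-one, and let $l\ge2$ be its number of rows. Put $A=(MM^T)^l$.

This matrix is definable and block-positive. Its blocks correspond to the connected components of the support of $M$, and have the same ranks. One component contains a nonsingular $2\times2$ submatrix, so $\operatorname{wd}(A)\ge2$.

Apply Proposition 10. Replace each variable by a tuple of variables, and each edge by the definition of $A$. We obtain $G'\le G$ exactly when $h_S(u)\ge0$ for all $u$. If $S$ has no inputs, quantifying the free variables gives two sentences whose difference has the sign of $h_S$, and is zero when $h_S=0$. This proves all claims for nonnegative structures.

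For the corollary, each edge is replaced by a path of length $2l\ge4$, so the graphs are simple and bipartite.

Now let $\mathbf B$ be arbitrary. The $N$-th powers in $K^*$ form a torsion-free group. So each finitely generated group of $N$-th powers embeds in the positive rationals.

Choose a definable matrix whose $N$-th entrywise power $M$ is not block-rank-one. Let $\theta$ be such an embedding for the entries of $M$. The nonnegative matrix $\tilde M=\theta\circ M$ is not block-rank-one either. As above, $(\tilde M\tilde M^T)^l$ is block-positive and has a nonzero $2\times2$ minor inside a block. That minor stays nonzero in the $N$-th entrywise power.

Apply Lemma 4 to the product of this last minor and of all entries inside blocks. It gives a $k$ such that
$$A_0=\big(M^{\circ k}(M^{\circ k})^T\big)^l$$
has the same support as $(\tilde M\tilde M^T)^l$, and $A_0^{\circ N}$ has a nonzero minor inside a block.

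Choose a prime ideal $\mathfrak p$ of $K$ at which all nonzero entries of $A_0$ and all block sizes are units. Let $A$ be an entrywise power of $A_0^{\circ N}$ whose nonzero entries are congruent to 1 modulo $\mathfrak p$. Let $\theta'$ embed the group generated by these entries in the positive rationals, and put $\tilde A=\theta'\circ A$.

By torsion-freeness, every $\tilde A^{\circ k}$ is block-positive with a block of rank at least two. The numbers $\operatorname{wd}(\tilde A^{\circ k})$ are bounded. Replacing $A$ by an entrywise power, we may assume that they are largest at $k=1$.

Apply Proposition 10 to $\tilde A$ and a system $S$ without inputs. Let $G_{(k)}$ and $G'_{(k)}$ be the resulting formulas interpreted by the definable matrix $A^{\circ k}$. At each assignment $a$,
$$G_{(k)}(a)-G'_{(k)}(a)=\sum_\gamma n_\gamma(a)\gamma^k,$$
with integers $n_\gamma(a)$ independent of $k$. Here $\gamma$ ranges over the products of as many nonzero entries of $A$ as $G$ has edges. Since $A$ is fixed, their number is bounded by some $T$ polynomial in the size of $S$. Over $\tilde A^{\circ k}$, the same equation holds with $\theta'(\gamma)$ in place of $\gamma$.

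If $h_S=0$, or if $a$ is constant, then Proposition 10(a) and Vandermonde's fact show that all $n_\gamma(a)$ vanish. If $h_S\neq0$, then some $n_\gamma(a)$ is nonzero by Proposition 10(b). In that case $G_{(k)}\ne G'_{(k)}$ for some $k\le T$.

Output $\bigwedge_{k\le T}G_{(k)}$ and $\bigwedge_{k\le T}G'_{(k)}$, using disjoint variables for different $k$. Let $a_0$ be a constant assignment in a block $D$. Then $G_{(k)}(a_0)=G'_{(k)}(a_0)$, and this value is nonzero because it is congruent to a power of $|D|$ modulo $\mathfrak p$. Fixing all conjuncts but one at $a_0$ shows that the outputs are equivalent exactly when $G_{(k)}=G'_{(k)}$ for all $k\le T$. This holds exactly when $h_S=0$. □

## 4 Balanced Structures

We turn to the algorithmic half of the classification.

**Theorem 11.** *Let $\mathbf B$ be balanced. Then $\mathsf{BAGEQ}(\mathbf B)$ is in P. If $\mathbf B$ is nonnegative, then $\mathsf{BAGCON}(\mathbf B)$ is in P.*

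We first extract a Mal'tsev operation from balance (Section 4.1), and then use it to evaluate and compare formulas (Section 4.2).

### 4.1 Algebra

A *Mal'tsev operation* satisfies $\mu(x,y,y)=\mu(y,y,x)=x$. Let $\mathbf B'$ be $\mathbf B$ expanded by the complex conjugates of its functions.

**Lemma 12.** *Let $\mathbf B$ be balanced. There is a Mal'tsev operation $\mu$ on $B$ preserving the support of every function definable in $\mathbf B'$. In every matrix definable in $\mathbf B'$, any two rows are proportional or orthogonal. The relation "the rows indexed by $u$ and $u'$ are nonzero and proportional" is preserved by $\mu$.*

*Proof.* We first show that a balanced structure stays balanced when expanded by $\theta\circ f$, where $f$ is definable and $\theta$ is as in Lemma 4, with algebraic values. The condition that $M^{\circ N}$ be block-rank-one says that
$$abc\big((ad)^N-(bc)^N\big)=0$$
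for every $2\times2$ submatrix $\begin{pmatrix}a&b\\c&d\end{pmatrix}$, with rows and columns in any order. For a matrix defined in the expansion, these expressions are polynomials in the values of the new function. They vanish when that function is $f^k$, so Lemma 4 applies.

Taking $\theta$ to be conjugation shows that $\mathbf B'$ is balanced. Taking $\theta=1$, we may further add the indicator functions of any finitely many supports. Every relation pp-definable from these supports is the support of a definable function. So it is rectangular: if it contains $(u,v)$, $(u',v)$ and $(u',v')$, then it contains $(u,v')$.

Consider the pairs of binary operations $(f(x,y,y),f(x,x,y))$, where $f$ ranges over the ternary polymorphisms of these supports. They form an invariant relation, which is pp-definable by Geiger's theorem [18]. It contains $(x,x)$, $(y,x)$ and $(y,y)$, and hence $(x,y)$. This gives a Mal'tsev polymorphism. There are finitely many ternary operations on $B$, so one of them preserves all supports.

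Finally, let $M$ be definable in $\mathbf B'$. Then so is $W=M\overline M^T$. If $W(u,u')\ne0$, balance gives $|W(u,u')|^2=W(u,u)W(u',u')$. By the equality case of Cauchy–Schwarz, the two rows are proportional. Thus the relation in the statement is the support of $W$. □

### 4.2 Algorithms

We use the following results of Bulatov and Dalmau [7]. Let $R$ be a subuniverse of a product of $n$ Mal'tsev algebras of bounded size. Then $R$ has a *compact representation*. This is a set of $O(n)$ tuples of $R$ that witnesses every $(i,a,b)$ for which two tuples of $R$, possibly equal, agree before position $i$ and have the entries $a,b$ there. Such a set generates $R$. From it one can, in polynomial time, test membership in $R$ and compute a compact representation of the intersection of $R$ with an invariant constraint of bounded arity.

In particular, we can solve constraint satisfaction instances over the supports of the basic functions, with constants allowed.

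**Evaluation.** We evaluate formulas over $\mathbf B'$ by the method of [9]. List the variables as $x_1,\dots,x_n$, with the free ones first. Let $F_n$ be the product of the atoms, and put
$$F_{i-1}(u)=\sum_aF_i(u,a).$$
For $i=n,\dots,1$, we maintain a compact representation of the support of $F_i$ and a procedure evaluating $F_i$. Both are available for $i=n$.

Let $U$ be the projection of the support of $F_i$ to the first $i-1$ coordinates. By Lemma 12, proportionality of the rows $F_i(u,\cdot)$ is a congruence of $(U,\mu)$ with at most $|B|$ classes. We can determine the class of a tuple by evaluating its row.

Start from a compact representation of $U$, obtained by truncation, and apply $\mu$ to representatives of the classes found so far. This yields a representative of every class and the table of the quotient algebra. Now append to each of these tuples its class. The result is a compact representation of the graph of the quotient map.

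Constraining the last coordinate gives a compact representation of each class. It also gives one of the support of $F_{i-1}$, which is a union of classes and is invariant under $\mu$.

For each class, fix a position $a$ at which its rows are nonzero, and compute the ratio $\rho$ of the row sum to that entry. To evaluate $F_{i-1}(u)$, find the class of $u$ by membership tests and return $\rho F_i(u,a)$. If $u\notin U$, return 0.

This makes at most one call to the procedure for $F_i$. All numbers involved are values of the $F_j$ or quotients of such values, so they have polynomial size. Hence every formula can be evaluated at every assignment in polynomial time.

**Equivalence and Containment.**

*Proof (Theorem 11).* Let $f=\phi^{\mathbf B}$ and $g=\psi^{\mathbf B}$. The sum
$$\sum_x|f(x)-g(x)|^2=\sum_xf\bar f+\sum_xg\bar g-\sum_xf\bar g-\sum_xg\bar f$$
is a combination of the values of four sentences over $\mathbf B'$. Evaluating them decides equivalence.

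Now let $\mathbf B$ be nonnegative, and let $R$ be the support of $f$. Compute a compact representation of $R$, and check that $g$ is nonzero on its tuples. The support of $g$ is invariant under $\mu$, so this checks that $g$ is nonzero on all of $R$. If it is not, reject. If $R$ is empty, accept. It remains to maximize $f/g$ on $R$.

For a tuple $u$ that extends to a member of $R$, let $m(u)$ be the maximum of $f/g$ over these extensions. Suppose that $(u,a)$, $(u,b)$, $(u',a)$ and $(u',b)$ all extend, where $u,u'$ have the same length. We claim that
$$m(u,a)\,m(u',b)=m(u,b)\,m(u',a).\tag{3}$$
By balance, the same identity holds with $m$ replaced by the sum of $f^kg^l$ over the extensions in $R$, for all $k,l\ge1$. For fixed $k$, both sides are exponential sums in $l$. By Vandermonde's fact, the identity also holds at $l=-k$. Taking $k$-th roots and letting $k\to\infty$ gives (3).

So which of two values is better at a given position does not depend on their common prefix. We compute these comparisons from the last position to the first.

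Given a position and values $a,b$, find a prefix $u$ such that $(u,a)$ and $(u,b)$ both extend, if there is one. This is a constraint satisfaction instance over the supports. Extend each of the two tuples greedily: at each later position, find the feasible values and take a best one according to the comparisons already computed. Evaluating $f/g$ at the two resulting tuples gives $m(u,a)$ and $m(u,b)$.

A final greedy extension of the empty tuple finds the maximum of $f/g$. Accept exactly when it is at most 1. □

## 5 Graph Polynomials

The twist can also be made to work over an infinite family of structures at once.

**Theorem 13.** *Deciding whether two simple graphs have the same chromatic polynomial is $\mathrm{C_=P}$-complete. The same holds for the Tutte polynomial.*

Let $Z_G(q,v)$ be $Z_M(G)$ for the $q\times q$ matrix $M(x,y)=1+v[x=y]$. This is a polynomial in $q$ and $v$, and $Z_G(q,-1)$ is the chromatic polynomial. Two graphs with equally many vertices have the same polynomial $Z$ exactly when they have the same Tutte polynomial.

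*Proof.* Both polynomials have GapP values at nonnegative integer points, and are determined by a grid of polynomial size. Summing squared differences over the grid proves membership in $\mathrm{C_=P}$.

For hardness, take $Q=4$ and let sites be single vertices. We need a gadget whose alternating part has a simple form for all $q$ and $v$.

*The gadget.* Let $T$ be a set of terminals divided into three groups. Each group consists of a leg of four terminals and three *anchors*. The group $S_4^3$ permutes the legs and fixes the anchors. Define $H$ and $\tau$ as before.

Let $\mathcal I$ be the set of pairs $(s,t)$ of terminals with $s$ in an earlier group than $t$. For each such pair add two *helper* terminals. The group $\Gamma=\mathbb Z_2^{\mathcal I}\rtimes S_4^3$ acts on the enlarged set: $S_4^3$ moves helpers along with their pair, and $\mathbb Z_2^{\mathcal I}$ swaps the two helpers of a pair. Let $\varepsilon:\Gamma\to\{\pm1\}$ be the character that extends $\operatorname{sgn}$ and is $-1$ on each swap.

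Extend any coloring of $T$ by giving the helpers of $(s,t)$ the colors of $s$ and $t$. Let $\xi_0$ be the extension of the following coloring with 12 colors. Each leg is rainbow and has its own four colors, and its anchors have the colors of its first three terminals.

No nonidentity element of $\Gamma$ maps $\xi_0$ to a recoloring of itself. Indeed, the anchors fix nine of the colors. This fixes the legs, then the remaining colors, and then the helpers. So the orbit $\mathcal O$ of $\xi_0$ under $\ker\varepsilon$ and color permutations does not contain $\tau\xi_0$.

Every polymorphism of the complete graph $K_{12}$ is a permutation applied to one argument [20]. By Geiger's theorem, $\mathcal O$ is therefore pp-definable in $K_{12}$. Equality is definable by two vertices joined to a common $K_{11}$. We thus obtain a simple graph $g$ whose proper 12-colorings restrict on the terminals exactly to $\mathcal O$. Attaching each terminal through an equality gadget, we may assume that terminals are at distance at least three. Later identifications of terminals then create no loops or parallel edges.

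Let $\tilde X$ be the union of the images of $g$ under $\ker\varepsilon$, sharing only the terminals. Let $X$ be obtained by identifying the helpers of each pair $(s,t)$ with $s$ and $t$. Then $X$ is $H$-invariant.

Fix $q$ and $v$, and put $X^-=(X-X\circ\tau)/2$. This is a restriction of $(\tilde X-\tilde X\circ\tau)/2$, which changes sign under each swap of helpers. Hence $X^-$ vanishes if two groups share a color.

Suppose that the groups use disjoint sets of colors and that $X^-\ne0$. Each leg is rainbow, because $X^-$ is alternating. No leg has two colors absent from its anchors: exchanging two such colors would preserve $X^-$ and also act as a transposition of the leg. So each leg is a rearrangement of its three anchor colors followed by one more color.

Let $\det$ of a leg be the sign of this rearrangement, and zero if the leg is not of this form. We have shown that
$$X^-(y,y',t)=c(q,v)\,\det y\,\det y'\,\det t\cdot[\text{the groups use disjoint colors}].$$
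Evaluating at $\xi_0$ shows that $c(12,-1)>0$.

*The graphs.* Given $S$ without inputs, form the cycle of gadgets $X(y^k,y^{k+1},t^k)$ on the network of Lemma 9. Each $y^k$ has its own anchors, and each $t^k$ has the anchors $r_0,r_1,r_2$. Call this graph $G$, and call its twisted version $G'$.

As in Proposition 10, $Z_G-Z_{G'}$ is twice the all-minus term. In a nonzero summand of that term, the leg $[r_0,r_1,r_2]$ forces the frame to be rainbow. Every $t^k$ contains $r_3$, so it uses exactly the four colors of the frame.

The sum over the $y^k$ and their anchors therefore counts colorings in which each of these groups uses four colors, disjoint from those of the frame and of the two neighboring groups. Their number $\nu(q)$ does not depend on the coloring of the network. Since $m$ is even, $\nu(12)>0$. By Lemma 9,
$$Z_G(q,v)-Z_{G'}(q,v)=2\,c(q,v)^m\,\nu(q)\,q(q-1)(q-2)(q-3)\,h_S$$
for all integers $q\ge12$ and all $v$.

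If $h_S=0$, then $Z_G=Z_{G'}$ as polynomials, so the chromatic polynomials and the Tutte polynomials both agree. If $h_S\ne0$, the graphs have different numbers of proper 12-colorings, so both polynomials differ. □
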